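\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Hp}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Invariant manifolds of the conformal flow on S$^3$\\ and Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal flow governs small rotationally symmetric solutions of the conformally invariant cubic wave equation on $\mathbb R\times\mathbb S^3$ and in AdS$_4$. Bizo\'n, Craps, Evnin, Hunik, Luyten and Maliborski found an invariant manifold with three degrees of freedom and periodic energy transfer, and asked whether larger ones exist. We show that composition with any finite Blaschke product maps solutions to solutions. This gives explicitly solvable symplectic invariant manifolds with $N+2$ degrees of freedom for every $N\ge1$. On all of them the energy transfer is periodic and obeys a bound with optimal constant $3$, where $16$ was known for $N=1$. We then classify all finite-dimensional invariant complex manifolds, assuming only that the charge is finite. Their dimension is at most three, and each is obtained from the original ansatz by composition with a Blaschke product. We also prove that all standing waves are given by finite Blaschke products, and that every rational solution with simple poles is a standing wave.
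\end{abstract}

\section{Introduction}

Weakly nonlinear waves with a fully resonant linear spectrum can exchange a large part of their energy between modes, however small their amplitude. The exchange is described by an infinite resonant system, which can seldom be solved. Finite-dimensional invariant manifolds are valuable because on them the transfer of energy can be followed for all times.

The resonant system studied here is the conformal flow
\begin{equation}\label{flow}
i(n+1)\dot\alpha_n=\sum_{j=0}^\infty\sum_{k=0}^{n+j}[\min(n,j,k,n+j-k)+1]\,\bar\alpha_j\alpha_k\alpha_{n+j-k},
\end{equation}
derived in \cite{CF} from the conformally invariant cubic wave equation on the three-sphere. It conserves a quartic Hamiltonian $H$ and the charge $Q=\sum(n+1)|\alpha_n|^2$. The main result of \cite{CF} is that the ansatz
\begin{equation}\label{ansatz}
\alpha_n=(b+an)p^n,\qquad a,b,p\in\C,\quad |p|<1,
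\end{equation}
is preserved by the flow, that the spectrum $|\alpha_n|^2$ is then periodic, and that the extreme values $y_\pm$ of $y=|p|^2/(1-|p|^2)$ satisfy $(1+y_+)/(1+y_-)\le16$. The closely related cubic Szeg\H o equation has invariant complex manifolds of rational functions in every dimension \cite{GG}. This led the authors of \cite{CF} to ask for higher-dimensional invariant subspaces of \eqref{flow}, and to expect that more elaborate meromorphic ans\"atze would provide them.

Later work clarified the origin of \eqref{ansatz}. Biasi, Bizo\'n and Evnin \cite{BBE} constructed a large class of resonant systems with a three-dimensional invariant manifold and an extra complex conserved quantity. They noted that the associated symmetries turn stationary states into periodic motions. Evnin \cite{Ev} traced this structure to breathing modes. Bizo\'n, Hunik-Kostyra and Pelinovsky identified the ground states \cite{BHP1} and the stationary states bifurcating from the two lowest modes \cite{BHP2}. To our knowledge, the question about higher dimensions has remained open.

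We answer it in two parts. There are explicit invariant symplectic manifolds of rational functions with any number of degrees of freedom greater than two (Theorem~\ref{t:main}). Their parametrization, however, involves the positions of the poles together with their complex conjugates. This cannot be avoided: no invariant ansatz of any kind depends holomorphically on finitely many, but more than three, essential parameters, and we list all those with one, two or three (Theorem~\ref{t:class}). The proof uses a classification of all standing waves (Theorem~\ref{t:stand}), which also explains the quantization of their frequencies observed in \cite{CF}. Finally, the multipole ansatz of the Szeg\H o equation does not contain even one solution of \eqref{flow} that transfers energy (Theorem~\ref{t:simple}).

Several of our tools have precedents. Hankel operators were introduced into this subject by G\'erard and Grellier \cite{GG}, who also found the Blaschke product stationary states of the Szeg\H o equation. Composition with inner functions is a known symmetry of Szeg\H o-type equations; see \cite{Xu} and \cite[Proposition 3.5]{Th}. For the conformal flow, the substitution $z\mapsto z^N$ appears in \cite{CF}, and the M\"obius substitutions are the symmetries of \cite{BBE,BHP2}. Our trace formula for $H$ is closely related to a Schatten norm identity of Janson, Upmeier and Wallst\'en \cite{JUW}.

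Section~2 rewrites the flow in terms of Hankel matrices. Section~3 constructs the new manifolds and solves the dynamics on them. Section~4 treats standing waves, section~5 the classification, and section~6 solutions with simple poles. Section~7 lists what remains open. Two appendices contain facts about boundary values and the computation of the symplectic form.

\section{The conformal flow on the Dirichlet space}

We encode the amplitudes in $f(z)=\sum_{n\ge0}\alpha_nz^{n+1}$, which is $z$ times the generating function of \cite{CF}. Functions that differ by a constant are identified. States of finite charge then form the Dirichlet space $\D$ of the unit disk, with
\[
\|f\|^2=Q=\frac1\pi\int_{|z|<1}|f'|^2\,dA .
\]
The inner product is linear in its first argument. The space $\D$ embeds compactly in every $L^q$ of the circle, $q<\infty$.

The symmetric matrix $\Gamma_f=(\alpha_{j+k})_{j,k\ge0}$ satisfies $\Tr\Gamma_f\Gamma_g^*=\ip fg$. Define a triple product on $\D$ by
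\begin{equation}\label{triple}
\ip{\{f,k,g\}}{l}=\Tr\big(\Gamma_f\Gamma_k^*\Gamma_g\Gamma_l^*\big).
\end{equation}
By transposition and cyclicity, the right-hand side is symmetric in $f,g$ and in $k,l$. Also $\|\{f,k,g\}\|\le\|f\|\|k\|\|g\|$. Since
\[
\Delta f(z,w):=\frac{f(w)-f(z)}{w-z}=\sum_{j,k}\alpha_{j+k}z^jw^k,
\]
we have
\begin{equation}\label{contour}
\{f,k,g\}'(z)=\sum_{i,j}(\Gamma_f\Gamma_k^*\Gamma_g)_{ij}z^{i+j}
=\frac1{2\pi i}\oint_{|w|=1}\overline{k(w)}\,\Delta f(z,w)\,\Delta g(z,w)\,dw .
\end{equation}
For $f=k=g$, this is the right-hand side of the complex plane representation of \eqref{flow} derived in \cite[Appendix A]{CF}. Thus the flow and its Hamiltonian are
\begin{equation}\label{flow2}
i\dot f=\{f,f,f\},\qquad H=\Tr(\Gamma_f\Gamma_f^*)^2 .
\end{equation}
The vector field is a bounded cubic map and $Q$ is conserved. Solutions in $\D$ are therefore global and real-analytic in time.

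We record two consequences of \eqref{triple}. First, if $f_n\rightharpoonup f$ weakly in $\D$, then $\Gamma_{f_n}$ and $\Gamma_{f_n}^*$ converge strongly, so the triple product is weakly sequentially continuous. Second,
\begin{equation}\label{pos}
\ip{\{f,f,g\}}{g}=\|\Gamma_f^*\Gamma_g\|_{\rm HS}^2>0\qquad\text{for } f,g\ne0 .
\end{equation}
This follows by the Brown--Halmos shift argument. If $f,g$ have amplitudes $\alpha_n,\beta_n$, the $(i,j)$ and $(i+1,j+1)$ entries of $\Gamma_f^*\Gamma_g$ differ by $\bar\alpha_i\beta_j$.

Let $\Hp^p$ denote the Hardy spaces of the disk \cite{Du}, and let $(\cdot)_-$ be the projection on negative Fourier modes. We use three classical theorems on Hankel operators \cite{Pe}.
\begin{itemize}
\item (Kronecker) $\Gamma_f$ has finite rank $n$ if and only if $f$ is rational of degree $n$.
\item (Nehari) The norm of $x\mapsto(\bar fx)_-$ on $\Hp^2$ is $\min_{\psi\in\Hp^\infty}\|\bar f+\psi\|_\infty$.
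\item (Peller) $\Tr(\Gamma_f\Gamma_f^*)^2\le C\int_{|z|<1}|f'|^4(1-|z|^2)^2\,dA$.
\end{itemize}
For rational $f\in\D$, we write $K_f$ for the space of rational functions whose poles, counted with multiplicity, are among those of $f$.

Much of the argument takes place in the exterior disk $\E=\{|z|>1\}\cup\{\infty\}$. Put
\[
Y_fk=\{f,k,f\},\qquad k^*(z)=\overline{k(1/\bar z)},\qquad U_k=(k^*f)_-,\qquad W_k=(k^*f^2)_- .
\]
The last three functions are holomorphic in $\E$. Suppose that $f$ and $k$ are holomorphic near the closed disk. Then \eqref{contour} remains valid for $|z|$ slightly larger than $1$. For such $z$ one has $\frac1{2\pi i}\oint G(w)(w-z)^{-2}dw=-G_-'(z)$, so expanding the square gives
\begin{equation}\label{ext}
d(Y_fk)=-f^2\,dk^*+2f\,dU_k-dW_k .
\end{equation}
If $f$ is rational, \eqref{ext} holds throughout $\E$, and by density it does so for every $k\in\D$. The differential $d(Y_fk)$ is then rational. It has order at most $2m$ at a pole of $f$ of order $m$, and has no other poles.

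For less regular functions, \eqref{ext} survives on the circle. Let $\A=\{f:f'\in\Hp^1\}\subset\D$. We say that a differential on $\E$ is of class $\Hp^p$ if it equals $h(w)dw$, with $w=1/z$ and $h\in\Hp^p$. The next lemma is proved in appendix~A.

\begin{lemma}\label{l:bdry}
Every triple product belongs to $\A$. If $f\in\D$ and $k\in\A$, then $dU_k$ and $dW_k$ are of class $\Hp^{1/2}$, and \eqref{ext} holds almost everywhere on the circle. The differential $\vartheta=f\,dk^*-dU_k$ is integrable on the circle, and $\frac1{2\pi i}\oint\vartheta=-\ip fk$. If also $f\in\A$, then $dU_k$ and $dW_k$ are of class $\Hp^1$.
\end{lemma}

\begin{lemma}\label{l:ker}
Suppose that $f\in\D$ agrees almost everywhere on the circle with a quotient of bounded holomorphic functions on $\E$. If $k\in\A$ and $Y_fk=0$, then $\ip fk=0$. If $f$ is rational, then moreover $k\perp K_f$.
\end{lemma}

\begin{proof}
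The hypothesis extends $\vartheta$ meromorphically to $\E$. By \eqref{ext}, $\vartheta^2=dU_k^2-dk^*dW_k$ on the circle, and hence in $\E$. So $\vartheta$ is holomorphic of class $\Hp^{1/2}$. Its boundary values are integrable, so it is of class $\Hp^1$, and $\oint\vartheta=0$.

If $f$ is rational, then $f\,dk^*=\vartheta+dU_k$ has no poles in $\E$. The same is then true of $\phi\,dk^*$ for $\phi\in K_f$, and $\ip\phi k=-\frac1{2\pi i}\oint\phi\,dk^*=0$.
\end{proof}

\section{Invariant manifolds of arbitrarily high dimension}

A Blaschke product of degree $N\ge1$ is a function
\[
B(z)=e^{i\theta}\prod_{j=1}^N\frac{z-\bar p_j}{1-p_jz},\qquad |p_j|<1 .
\]
Those of degree one are the automorphisms of the disk. Define
\[
\M_N=\{c_1B+c_2B^2:\ \deg B=N,\ c_1,c_2\in\C,\ c_2\ne0\}.
\]
The set $\M_1$ consists of the rational functions whose only pole is a double pole in $\E$. It is therefore the ansatz \eqref{ansatz} with $ap\neq0$, completed by its two-mode limit.

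\begin{theorem}\label{t:main}
\begin{itemize}
\item[(a)] If $f(t)$ solves the conformal flow, so does $f(t)\circ B$ for every finite Blaschke product $B$.
\item[(b)] $\M_N$ is an invariant symplectic manifold of real dimension $2N+4$. The solution starting at $c_1B+c_2B^2$ is
\begin{equation}\label{sol}
f(t)=e^{-i\lambda t}\big(c_1B_t+c_2B_t^2\big),\qquad B_t=m_t\circ B,
\end{equation}
where $m_t$ is the group of automorphisms \eqref{mt} below, of period $2\pi/\Omega$, and
\[
\lambda=\tfrac76\big(|c_1|^2+2|c_2|^2\big),\qquad
\Omega=\tfrac16\big(|c_1|^4+4|c_1c_2|^2+16|c_2|^4\big)^{1/2}.
\]
In particular, all $|\alpha_n(t)|^2$ have period $2\pi/\Omega$.
\item[(c)] The extreme values of $y(t)=|B_t(0)|^2/(1-|B_t(0)|^2)$ satisfy
\[
\frac{1+y_+}{1+y_-}<3,
\]
and $3$ is optimal for each $N$. For $s>0$, the Sobolev norms $\|f\|_s^2=\sum(n+1)^{2s}|\alpha_n|^2$ satisfy $\|f(t)\|_s\le C_s\|f(0)\|_s$ on $\M_N$, with $C_s$ depending only on $s$.
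\end{itemize}
\end{theorem}

For $N=1$, the variable $y$ is that of \cite{CF}.

\begin{proof}
(a) For $|\eta|=1$, let $w_1(\eta),\dots,w_N(\eta)$ be the solutions of $B(w)=\eta$. They are distinct and lie on the circle. The function $B(z)-\eta$ equals $\prod_j(z-w_j(\eta))$ times a function of $z$ and a function of $\eta$. Applying $\partial_z\partial_\eta\log$ gives
\[
\sum_{j=1}^N\frac{w_j'(\eta)}{(w_j(\eta)-z)^2}=\frac{B'(z)}{(\eta-B(z))^2}.
\]
The substitution $\eta=B(w)$ in \eqref{contour} therefore yields
\begin{equation}\label{comp}
Y_{f\circ B}(k\circ B)=(Y_fk)\circ B
\end{equation}
for polynomials $f,k$. Since $\|f\circ B\|^2=N\|f\|^2$, the identity extends to $\D$.

(b) For $F=c_1z+c_2z^2$, equation \eqref{flow} gives
\[
\{F,F,F\}=(|c_1|^2+2|c_2|^2)c_1z+(|c_1|^2+|c_2|^2)c_2z^2+\tfrac13\bar c_1c_2^2z^3 .
\]
Comparing three coefficients shows that, up to a constant,
\begin{equation}\label{releq}
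\{F,F,F\}=\lambda F+(\gamma z^2+\delta z+\bar\gamma)F',\qquad
\gamma=\frac{\bar c_1c_2}6,\quad \delta=-\frac{|c_1|^2+4|c_2|^2}6 .
\end{equation}
Here $\delta^2-4|\gamma|^2=\Omega^2$. The flow of $i\dot z=\gamma z^2+\delta z+\bar\gamma$ consists of the automorphisms
\begin{equation}\label{mt}
m_t(z)=\frac{(\Omega\cos\tau-i\delta\sin\tau)z-2i\bar\gamma\sin\tau}
{2i\gamma z\sin\tau+\Omega\cos\tau+i\delta\sin\tau},\qquad \tau=\frac{\Omega t}2 .
\end{equation}
By \eqref{releq}, the function \eqref{sol} satisfies $i\dot f=e^{-i\lambda t}\{F,F,F\}\circ B_t$. By \eqref{comp}, this equals $\{f,f,f\}$.

An element of $\M_N$ has degree $2N$ and denominator $\prod(1-p_jz)^2$. It therefore determines analytically the $N$ nontrivial coefficients of $\prod(1-p_jz)$. With $\theta=0$, it then determines $c_1$ and $c_2$. These $N+2$ complex numbers are real-analytic coordinates on $\M_N$. The symplectic form of the flow is a multiple of $\Im\ip\cdot\cdot$, and its nondegeneracy on $\M_N$ is verified in appendix~B.

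(c) Formula \eqref{mt} gives
\[
\max_t|m_t(0)|=\frac{2|\gamma|}{|\delta|}=\frac{2|c_1c_2|}{|c_1|^2+4|c_2|^2}\le\frac12 ,
\]
with equality when $|c_1|=2|c_2|$. An automorphism with $|m(0)|\le\frac12$ has $|m'|<3$ in the open disk, and $\sup|m'|=3$ if $|m(0)|=\frac12$. Since
\[
\frac{1+y(t')}{1+y(t)}=\big|m_{t-t'}'(B_{t'}(0))\big|
\]
and $B(0)$ can be any point of the disk, both the bound and its optimality follow.

For the Sobolev norms we use the standard product estimate $\|gh\|_s\le C_s(\|g\|_\infty\|h\|_s+\|h\|_\infty\|g\|_s)$. Splitting $n$ repeatedly into halves gives $\|B^n\|_s\le C_sn^{C_s}\|B\|_s$. On $|z|\le3/2$ the function $F\circ m_t$ is holomorphic and bounded by $C(|c_1|+|c_2|)$. Summing its Taylor series gives
\[
\|f(t)\|_s\le C_s(|c_1|+|c_2|)\|B\|_s .
\]
For the reverse bound at $t=0$, consider the operator $g\mapsto\bar Bg-(\bar Bg)_-$. It is a contraction of $\Hp^2$ that commutes with the backward shift. Hence it does not increase the $\ell^2$ norm of any tail of the Taylor series, and so does not increase $\|\cdot\|_s$. It maps $c_1B+c_2B^2$ to $c_1+c_2B$, so $|c_2|\|B\|_s\le\|f(0)\|_s$. Then $|c_1|\|B\|_s\le\|f(0)\|_s+|c_2|\|B^2\|_s\le C_s\|f(0)\|_s$.
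\end{proof}

\section{Standing waves}

A standing wave is a nonzero solution of the form $e^{-i\lambda t}f$. These are the stationary states with $\omega=0$ of \cite{CF}. They satisfy $\{f,f,f\}=\lambda f$, so $\lambda=H/Q>0$.

\begin{theorem}\label{t:stand}
The standing waves in $\D$ are exactly $f=cB$, where $c\ne0$ and $B$ is a finite Blaschke product. Their frequency is $\lambda=|c|^2=Q/\deg B$.
\end{theorem}

The key observation is that \eqref{ext} becomes a Riccati equation with coefficients holomorphic in $\E$.

\begin{lemma}\label{l:ric}
If $k\in\A$ and $f=Y_fk$, then $\ip fk$ is a nonnegative integer, and $f$ is rational of degree at most $\ip fk$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:bdry}, $f\in\A$ and the linear system
\begin{equation}\label{linear}
d\psi_1=2\psi_1\,dU_k-\psi_2\,dW_k,\qquad d\psi_2=\psi_1\,dk^*
\end{equation}
has coefficients of class $\Hp^1$. We solve it in the Banach space of pairs $\psi$ on $\E$ with $d\psi$ of class $\Hp^1$. Such pairs are continuous up to the circle and absolutely continuous on it.

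Write \eqref{linear} as $\psi=\psi(\infty)+T\psi$, where $T$ integrates the right-hand side from $\infty$. A bounded sequence has a subsequence converging boundedly and pointwise on the circle, by Helly's theorem. Dominated convergence then shows that $T$ is compact. Also $1-T$ is injective, because $T$ raises the order of vanishing at $\infty$. So the solutions form a two-dimensional space.

Choose a nonzero solution with $\psi_1(1)=f(1)\psi_2(1)$. On the circle, \eqref{ext} gives
\[
d(\psi_1-f\psi_2)=(\psi_1-f\psi_2)(2\,dU_k-f\,dk^*),
\]
so $\psi_1=f\psi_2$ there. By uniqueness for \eqref{linear} along the circle, $\psi_2$ has no zero on it. Hence $\psi_1/\psi_2$ continues $f$ meromorphically to the sphere. Finally $d\psi_2/\psi_2=f\,dk^*$, so by the argument principle $\psi_2$ has exactly $\ip fk$ zeros in $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stand}]
Since $cz$ is a standing wave with $\lambda=|c|^2$, so is $cB$. Conversely, scale a standing wave so that $\lambda=1$. By Lemma~\ref{l:ric}, $N=Q$ is an integer and $\Gamma_f$ has rank at most $N$. Its singular values $s_1,\dots,s_N$ satisfy
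\[
\sum_{j=1}^N(s_j^2-1)^2=H-2Q+N=0 .
\]
The operator $x\mapsto(\bar fx)_-$ has matrix $\overline{\Gamma_f}$. Its kernel is $B\Hp^2$, where $B$ is a Blaschke product with the same poles as $f$. We have just shown that it is isometric on $X=\Hp^2\ominus B\Hp^2$.

By Nehari's theorem there is $\phi=\bar f+\psi$ with $\psi\in\Hp^\infty$ and $|\phi|\le1$. The equality $\|(\phi x)_-\|_{L^2}=\|x\|_{L^2}$ forces $|\phi|=1$ and $\phi x\perp\Hp^2$ for $x\in X$. Thus multiplication by the holomorphic function $B\phi$ preserves the finite-dimensional space $X$. It has an eigenvector, so $B\phi$ is a unimodular constant. It follows that $\psi$ is constant and $f$ is a unimodular multiple of $B$.
\end{proof}

\begin{rem}
The generating function of \cite{CF} is $c(B(z)-B(0))/z$, which has $\deg B-1$ zeros in the disk. The relation between $\lambda$, $Q$ and the number of zeros noticed in \cite[Remark 3]{CF} therefore holds for every standing wave.
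\end{rem}

\section{Classification of invariant complex manifolds}

By an \emph{invariant complex manifold} $M$ of dimension $d$ we mean a connected complex manifold of finite dimension $d\ge1$, holomorphically immersed in $\D$, such that $\{f,f,f\}\in T_fM$ at every point. The definition is local, and nothing is assumed about the form of the functions in $M$. With $m$ ranging over the automorphisms of the disk and $c_1,c_2\in\C$, put
\[
\V_1=\{c_1z\},\qquad \V_2=\{c_1m\},\qquad \V_3=\{c_1m+c_2m^2\}.
\]
These are the lowest mode, the geometric sequences $\alpha_n=bp^n$, and the ansatz \eqref{ansatz}. All the sets $\V_d\circ B$ are invariant by Theorem~\ref{t:main}.

\begin{theorem}\label{t:class}
Every invariant complex manifold has dimension $d\le3$ and is contained in $\V_d\circ B$ for a single finite Blaschke product $B$.
\end{theorem}

The proof determines the closed linear span $L$ of $M$. We show that $L=\C B$ if $\dim L<\infty$, and that $L=\D\circ B$ otherwise. Replacing $M$ by a small open piece does not change $L$, and we do so freely.

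\subsection{Polarization}

Let $x\mapsto f_x$ be a chart of $M$. The expression $\{f_x,f_{x'},f_x\}\wedge\partial_1f_x\wedge\dots\wedge\partial_df_x$ is holomorphic in $x$, antiholomorphic in $x'$, and zero for $x=x'$. It therefore vanishes identically, and
\begin{equation}\label{tangent}
R_f:=Y_fL\subset T_fM\subset L\qquad(f\in M).
\end{equation}
Since $\ip{Y_fk}l=\ip{Y_fl}k$, the antilinear operator $Y_f$ commutes with the orthogonal projection $P$ onto $L$. For the same reason, its kernel in $L$ is $\Nn_f=L\ominus R_f$, which has codimension at most $d$.

We claim that
\begin{equation}\label{span}
L\text{ is the closed span of the spaces }R_f,\quad f\in M.
\end{equation}
Let $k$ be orthogonal to all of them. Solve $\dot g=-\{g,g,g\}$ with $g(0)=f\in M$. As $\dot Q=-2H$, the solution exists for $t\ge0$, and $H(g(t_n))\to0$ along some sequence. Since $|\alpha_j|^4\le H$, we have $g(t_n)\rightharpoonup0$. For small $t$ the solution stays in $M$, so $\ip{g(t)}k$ is constant. By analyticity it is constant for all $t$. Hence $\ip fk=0$, which proves the claim.

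By Lemma~\ref{l:bdry}, $L\cap\A$ is thus dense in $L$. Since $R_f$ is finite-dimensional, it follows that $\Nn_f\cap\A$ is dense in $\Nn_f$ and that $R_f=Y_f(L\cap\A)$. Lemma~\ref{l:ker} now gives
\begin{equation}\label{PK}
PK_f\subset R_f\qquad\text{for rational }f\in M.
\end{equation}

\subsection{Manifolds with finite-dimensional span}

\begin{lemma}\label{l:fin}
If $\dim L<\infty$, then $L=\C B$ for a finite Blaschke product $B$.
\end{lemma}

\begin{proof}
\emph{Singularities.} By \eqref{span}, $L$ has a basis of elements $Y_fk$, and $L\subset\A$. By \eqref{ext}, this basis solves on the circle a system of quadratic differential equations with coefficients of class $\Hp^1$. It therefore continues holomorphically across the circle (appendix~A).

Let $f\in M$. If $\Nn_f=0$, then $f\in R_f$, and $f$ is rational by Lemma~\ref{l:ric}. Otherwise \eqref{ext} gives a nontrivial quadratic equation for $f$ with coefficients holomorphic in $\E$.

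Take the largest disk $|z|<r$, with $1<r\le\infty$, in which all elements of $L$ are holomorphic. Choose a point on its boundary, possibly $\infty$, at which one of them is singular. In a local coordinate $w$ at this point, every element of $L$ is a Laurent series in $w^{1/2}$ with finite principal part. Let $\mu$ be the least exponent occurring in $L$ that is not a nonnegative integer. Write the coefficient of $w^\mu$ in $\phi\in L$ as $\ip\phi e$, with $0\ne e\in L$.

We compare coefficients of $w^{\mu-1}dw$ in \eqref{ext}. If $\mu>0$, the right-hand side has no such term. Then $e\perp R_f$ for all $f\in M$, contrary to \eqref{span}. So $\mu<0$, and it is the least of all exponents. All terms of \eqref{ext} other than $f^2dk^*$ have exponents at least $\mu-1$. Hence $dk^*$ vanishes to order at least $-\mu-1$ for every $k\in L$, and there is $v\in L$ with
\begin{equation}\label{top}
\ip{\{f,k,f\}}e=\ip fe^2\ip vk\qquad(f\in M,\ k\in L).
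\end{equation}
By \eqref{span}, $v\ne0$. By symmetry in $k$ and $e$, equation \eqref{top} says that $Y_fe=\ip fe^2v$.

\emph{Constant vector fields.} Let $Z\subset L$ be the Zariski closure of the cone $\C M$. Its ideal $I$ is prime. The relations \eqref{top} and $Y_fL\subset L$ hold on $Z$. By \eqref{tangent}, the polynomial vector fields $f\mapsto PY_fk$, $k\in L$, preserve $I$.

Let $\Lambda$ be the linear space of all $u\in L$ with $\partial_uI\subset I$. Then $Z+\Lambda=Z$, and in particular $\Lambda\subset Z$. Since $\ip\cdot e^2\partial_v$ preserves the prime ideal $I$, we have $v\in\Lambda$. Commuting the field $PY_fk$ twice with $\partial_u$ shows that $Y_uL\subset\Lambda$ for $u\in\Lambda$.

Differentiate \eqref{top} along $u\in\Lambda$. As $Z$ spans $L$, we get
\begin{equation}\label{top2}
\ip{\{u,k,\phi\}}e=\ip ue\ip\phi e\ip vk\qquad(u\in\Lambda,\ k,\phi\in L).
\end{equation}
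For $k=u\neq0$ and $\phi=e$, the left-hand side is positive by \eqref{pos}. So no nonzero element of $\Lambda$ is orthogonal to $v$. Hence $\Lambda=\C v$ and $Y_vL\subset\C v$.

\emph{Conclusion.} We now have $\{v,v,v\}=\lambda v$. By Theorem~\ref{t:stand} and its proof, $v=cB$, and $\Gamma_v\Gamma_v^*/\lambda$ is an orthogonal projection. Equation \eqref{top} gives $\lambda=\ip ve\|v\|^2$, and then \eqref{top2} gives
\[
\|\Gamma_v^*\Gamma_e\|_{\rm HS}^2=\lambda\|\Gamma_e\|_{\rm HS}^2 .
\]
Thus the range of $\Gamma_e$ lies in that of $\Gamma_v$. Looking at the first column, we find $e\in K_v$.

If $k\in L$ is orthogonal to $v$, then $Y_vk\in\C v$ and $\ip{Y_vk}v=\lambda\ip vk=0$. So $Y_vk=0$, and $k\perp e$ by Lemma~\ref{l:ker}. Hence $e\in\C v$. Finally, take $u=v$ and $\phi=k\perp v$ in \eqref{top2}. This gives $\ip{\{k,k,v\}}v=0$, so $k=0$ by \eqref{pos}. Therefore $L=\C v$.
\end{proof}

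\subsection{Rationality}

From now on $\dim L=\infty$.

\begin{lemma}\label{l:rat}
A nonempty open subset of $M$ consists of rational functions.
\end{lemma}

\begin{proof}
For $f\in\D$ and a linear subspace $L'\subset\D$, call the pair $(f,L')$ \emph{degenerate} if, for all $z_0,\dots,z_d\in\E$, the $2d+2$ functionals
\begin{equation}\label{funcs}
k\mapsto dk^*(z_i),\qquad k\mapsto dU_k(z_i),\qquad\text{where }U_k=(k^*f)_-,
\end{equation}
are linearly dependent on $L'$. This means that a family of determinants vanishes. The condition is preserved by rescaling $f$ and by composing $f$ and $L'$ with an automorphism. The determinants are analytic and weakly sequentially continuous in $f$ and the vectors $k$.

\emph{Step 1: if $f\in M$ and $(f,L)$ is not degenerate, then $f$ is rational.}
Suppose that at every point the two functionals \eqref{funcs} were dependent on $\Nn_f$. Then all $2d+2$ would have rank at most $(d+1)+d$ on $L$, a contradiction. So there are $k,l\in\Nn_f\cap\A$ with $dU_k\,dl^*-dU_l\,dk^*\not\equiv0$. Eliminating $f^2$ from \eqref{ext}, we obtain on the circle
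\[
2f\,(dU_k\,dl^*-dU_l\,dk^*)=dW_k\,dl^*-dW_l\,dk^* .
\]
Hardy functions are quotients of bounded holomorphic functions, so Lemma~\ref{l:ker} applies and $f\perp\Nn_f$. Thus $f\in R_f$, and $f$ is rational by Lemma~\ref{l:ric}.

\emph{Step 2: if $f\ne0$ is rational and $\dim L'=\infty$, then $(f,L')$ is not degenerate.}
Suppose otherwise. Choose a maximal set of points whose functionals \eqref{funcs} are independent on $L'$. It has at most $d$ elements. Let $L''\subset L'$ be the common kernel of these functionals. By maximality, the two functionals at any point are dependent on $L''$. So there is one meromorphic function $A$ with $dU_k=A\,dk^*$ for all $k\in L''$. The function $V=k^*f-U_k$ belongs to the finite-dimensional space $K_f$, and
\[
(f-A)\,dk^*+k^*df=dV .
\]
The corresponding homogeneous equation for $k^*$ has at most a one-dimensional space of solutions, even if $A\equiv f$. Hence $\dim L''<\infty$, a contradiction.

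\emph{Step 3: $(f,L)$ is not degenerate for some $f\in M$.}
Suppose otherwise, take a nonzero $f\in M$, and solve
\[
\dot g=\{g,g,g\}-H(g)\,g,\qquad g(0)=f/\|f\| .
\]
Then $\|g(t)\|=1$ for all $t\ge0$. For small $t$, $g(t)$ is a multiple of a point of $M$. By analyticity, $g(t)\in L$ and $(g(t),L)$ is degenerate for all $t\ge0$.

We have $\dot H=4\|\dot g\|^2$, so $H$ increases to a limit $\lambda\in(0,1]$. Since $\ddot g$ is bounded, $\dot g\to0$. Consequently, for any $t_n\to\infty$ and any automorphisms $m_n$, every weak limit $h$ of $g(t_n)\circ m_n$ satisfies $\{h,h,h\}=\lambda h$. By Theorem~\ref{t:stand}, either $h=0$, or $h$ is rational and $\|h\|^2\ge\lambda$.

Peller's inequality gives $H(g)\le C\sup_z(1-|z|^2)^2|g'(z)|^2$. We can therefore choose $t_n\to\infty$ and $m_n$ with $|(g(t_n)\circ m_n)'(0)|$ bounded below. Along a subsequence, $g(t_n)\circ m_n\rightharpoonup v\ne0$, and $v$ is rational. If a subsequence of $m_n$ converges to an automorphism $m$, then $(v,L\circ m)$ is degenerate, contrary to Step~2.

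Otherwise $h\circ m_n\rightharpoonup0$ for each fixed $h\in\D$. Choose $s_n\le t_n$ tending to infinity so slowly that $g(s_n)\circ m_n\rightharpoonup0$. In the weak topology, the unit ball of $\D$ is a compact metric space. The paths
\[
\{g(t)\circ m_n:\ s_n\le t\le t_n\}
\]
have a subsequence converging in the Hausdorff metric to a connected set $S$ containing $0$ and $v$. The nonzero points of $S$ have norm at least $\sqrt\lambda$. If $S$ spanned a finite-dimensional space, $0$ would be isolated in $S$, which is impossible. But $(v,\operatorname{span}S)$ is degenerate, by passage to the limit. This again contradicts Step~2.

Nondegeneracy is an open condition on $f$, so Steps~1 and~3 prove the lemma.
\end{proof}

\subsection{Recovering the Blaschke product}

\begin{lemma}\label{l:L}
$L=\D\circ B$ for a finite Blaschke product $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rat} and the theorems of Kronecker and Baire, we can shrink $M$ so that its elements are rational of constant degree. Shrinking further, their poles $p_j(f)$ depend holomorphically on $f$ and have constant orders $n_j$. After composing with an automorphism, we may assume that all poles are finite. We may also assume that the map $f\mapsto(p_j(f))_j$ has constant rank, and that each $p_j$ is either constant (\emph{fixed}) or has nowhere vanishing differential (\emph{moving}). At least one pole moves, since $\dim L=\infty$.

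Tangent vectors to $M$ are rational. They have order at most $n_j$ at a fixed pole and at most $n_j+1$ at a moving pole. If $dk^*(p_j)\ne0$ for some $k\in L$, then \eqref{ext} shows that $Y_fk$ has order $2n_j-1$ at $p_j$. Thus
\begin{equation}\label{order}
dk^*(p_j)\ne0\text{ for some }k\in L\quad\Longrightarrow\quad n_j\le2 .
\end{equation}
The zeros of $dk^*$ are isolated, so every moving pole has order at most two.

Set $\kappa_p=P\big((z-p)^{-1}\big)$ for $|p|>1$. This depends holomorphically on $p$. As $p$ ranges over any open set, the functions $(z-p)^{-1}$ span a dense subspace of $\D$, so the $\kappa_p$ span a dense subspace of $L$. By \eqref{PK}, $\kappa_{p_j(f)}\in R_f$.

\emph{Step 1: there is a moving pole $p_1$ such that $\kappa_{p_1(f)}$ has order at most one at every moving pole of $f$.}
If all moving poles are simple, every element of $R_f$ has this property by \eqref{ext}. Otherwise let $p_1$ be a moving double pole, with $f=a(z-p_1)^{-2}+\cdots$.

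Taking $\overline{k(\zeta)}=(\zeta-w)^{-1}$ on the circle in \eqref{contour} shows that $Y_f\D$ contains a primitive of $\Delta f(\cdot,w)^2$ for each $|w|<1$. The space $Y_f\D$ is finite-dimensional, so it also contains primitives of all Laurent coefficients of $\Delta f(\cdot,w)^2$ at $w=p_1$. The coefficient of $(w-p_1)^{-2}$ gives $G\in Y_f\D$ with
\[
G'(z)=\frac{3a^2}{(z-p_1)^4}+\frac{b_1}{(z-p_1)^3}+\frac{b_2-2af(z)}{(z-p_1)^2},
\]
where $b_1,b_2$ depend holomorphically on $f$. Hence $G$ is the sum of $\sum_jr_j\log(1-z/p_j)$ and a rational function. The latter has order exactly $3$ at $p_1$ and at most $n_j-1$ at the other $p_j$. Since $P$ commutes with $Y_f$, we have $PG\in R_f$.

Now move $f$ along a holomorphic curve, with parameter $s$, on which every moving pole has nonzero speed. Each derivative in $s$ raises the order at a moving pole by one, for generic $s$. On a small disk, the Wronskian construction gives an operator $\mathcal L=\partial_s^n+\cdots$, with $n\ge0$, that annihilates all the $r_j(s)$. Then $\mathcal LG$ is rational. It has order exactly $n+3$ at $p_1$, at most $n+1$ at the other moving poles, and at most $n_j$ at the fixed poles. Since $PG$ is a tangent vector, $P\mathcal LG=\mathcal LPG$ has order at most $n+3$ at every moving pole.

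We can also compute $P\mathcal LG$ from partial fractions. The terms at fixed poles are mapped into $R_f$ by \eqref{PK}. For a moving pole,
\[
P\big((z-p_j)^{-l}\big)=\frac1{(l-1)!}\Big(\frac1{p_j'(s)}\,\partial_s\Big)^{l-1}\kappa_{p_j(s)}
\]
has order at most $l+2$ at each moving pole. So all terms with $j\ne1$ contribute order at most $n+3$. If $\kappa_{p_1}$ had order $\nu\ge2$ at a moving pole, the terms with $j=1$ would contribute order exactly $\nu+n+2>n+3$ there. This contradiction proves Step~1.

\emph{Step 2: $\kappa_p$ is a multiple of a Blaschke product for all $p$ in an open set.}
Fix $f\in M$. The points of $M$ with the same poles as $f$ form a submanifold of $L\cap K_f$, with tangent space $T_fM\cap K_f$. By \eqref{PK}, this tangent space is all of $L\cap K_f$, so the submanifold is open in $L\cap K_f$.

For $g$ in this submanifold and $k\in L$, the function $Y_gk$ lies in $L$ and is rational with the pole orders allowed to a tangent vector. These are linear conditions on a polynomial function of $g$. They therefore hold for all $g\in L\cap K_f$.

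Let $L_f$ be the subspace of $L\cap K_f$ with order at most one at the moving poles. By the preceding paragraph and \eqref{ext}, $\{g,g,g\}\in L_f$ for $g\in L_f$. By Step~1, $L_f$ contains $\kappa_{p_1(f)}$, which is nonzero for generic $f$. So $L_f$ is an invariant complex manifold with finite-dimensional span, and Lemma~\ref{l:fin} applies to it.

\emph{Step 3.} For $p$ in a small disk centered at some $p_0$, the function $\kappa_p$ maps the unit circle onto a circle. The cross ratio of its values at any four points of the unit circle is therefore real. It is also meromorphic in $p$, so it does not depend on $p$.

Writing $\kappa_{p_0}=cB$, we conclude that $\kappa_p=F_p\circ B$, where $F_p$ has degree one and its pole lies in $\E$. This pole is not constant in $p$, since $\dim L>1$. Hence the $F_p$ span a dense subspace of $\D$, and $L=\D\circ B$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:class}}

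If $\dim L<\infty$, Lemma~\ref{l:fin} gives $d=1$ and $M\subset\V_1\circ B$. Otherwise, Lemma~\ref{l:L} and \eqref{comp} give $M=\widetilde M\circ B$, where $\widetilde M$ is an invariant complex manifold with span $\D$. We may thus assume that $L=\D$.

Restrict to an open piece as in the proof of Lemma~\ref{l:L}. By \eqref{order}, all poles have order at most two. Every $Y_fk$ is a tangent vector, hence rational. So $\Delta f(z,w)^2dz$ has no residues in $z$. Denote by $G_p$ the principal part of a function $G$ at a pole $p$ of $f$. The residue of $G(z)(z-w)^{-2}dz$ at $p$ is $-G_p'(w)$, and therefore
\[
f=\frac{(f^2)_p'}{2f_p'} .
\]
In the variable $x=(z-p)^{-1}$, the right-hand side is a quotient of polynomials whose denominator has degree one less than the order of $p$. So a simple pole must be the only pole of $f$. If $p$ is double, any other pole would be simple, which we have just excluded. Thus $f$ has exactly one pole, and it moves.

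If the pole is simple, the piece lies in $\V_2$. Its dimension is two, because $f\in T_fM$ by \eqref{PK}. If the pole is double, the piece lies in $\V_3$. Its dimension is three, because $\dim R_f=3$: up to an automorphism $f=c_1z+c_2z^2$, and the functions $\Delta f(z,w)^2=(c_1+c_2z+c_2w)^2$ span all quadratic polynomials in $z$.

Finally, $\V_2$ is defined by $\operatorname{rank}\Gamma_f\le1$, and $\V_3$ by $\operatorname{rank}\Gamma_f\le2$ together with
\[
(\alpha_0\alpha_3-\alpha_1\alpha_2)^2=4(\alpha_0\alpha_2-\alpha_1^2)(\alpha_1\alpha_3-\alpha_2^2).
\]
These holomorphic equations extend from the piece to all of $M$. \qed

\section{Solutions with simple poles}

Theorem~\ref{t:class} shows that the Szeg\H o multipole ansatz, with two or more simple poles, is not invariant. It could still contain individual solutions with nontrivial dynamics. The next result rules this out.

\begin{theorem}\label{t:simple}
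Let $f(t)$ be a nonzero solution that is rational for $t$ in an interval. If its poles are simple, or if they do not depend on $t$, then it is a standing wave $ce^{-i|c|^2t}B$.
\end{theorem}

\begin{proof}
On a subinterval, the poles are analytic in $t$ and have constant orders. A moving simple pole would give $d\dot f$ a pole of order three, which \eqref{ext} forbids. So in both cases $K=K_{f(t)}$ is independent of $t$. By \eqref{ext}, $df^*$ then vanishes to order at least $m-1$ at each pole of order $m$.

Let $X\subset\mathbb P(K)\times\mathbb P(\overline K)$ be the Zariski closure of the curve $([f(t)],[f(t)])$, where $\overline K$ is $K$ with the conjugate complex structure. At every point $([f],[k])$ of $X$, both $Y_fk$ and $Y_kf$ lie in $K$, and $df^*$, $dk^*$ vanish to the stated orders. The system
\[
i\dot f=Y_fk,\qquad i\dot k=Y_kf,
\]
projected on $K$, defines a derivation that preserves the bihomogeneous ideal of $X$. It annihilates $\ip fk$. Call a subvariety invariant if it is defined by a bihomogeneous ideal that the derivation preserves. Irreducible components of invariant subvarieties are invariant, and their prime ideals are preserved.

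Suppose that the solution is not a standing wave. Then $\dim X\ge1$, so $X$ meets the hyperplane section $\ip fk=0$. Let $X'$ be a minimal nonempty invariant subvariety of the intersection. It is irreducible.

Choose a pole that occurs in $f$ on $X'$, and let $c(f)$ be the coefficient of the highest order attained there on $X'$. By \eqref{ext} and the vanishing of $dk^*$, we have $c(Y_fk)=c(f)^2\ell(k)$ on $X'$ for an antilinear form $\ell$. So $X'\cap\{c=0\}$ is invariant, and it is empty by minimality. The projection of $X'$ to $\mathbb P(K)$ misses a hyperplane and is therefore a point. The same holds for the other projection. We have found nonzero rational $f,k$ with
\[
Y_fk=\lambda f,\qquad Y_kf=\lambda'k,\qquad \ip fk=0 .
\]

Dividing \eqref{ext} by $f$ shows that $f\,dk^*+\lambda\,df/f$ is regular at the poles of $f$. Summing residues gives $\ip fk=\lambda\deg f$. So $\lambda=0$, and $f\,dk^*$ has no poles in $|z|\ge1$. In the same way $\lambda'=0$, and $k^*df$ has no poles in $|z|\le1$. The differential
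\[
f\,dk^*-dU_k=d(k^*f-U_k)-k^*df
\]
is thus holomorphic on the sphere, and so vanishes. Now \eqref{ext} reads $f^2dk^*=dW_k$. Hence $dk^*$ has at least $2\deg f$ zeros, while it has at most $2\deg k-2$. This gives $\deg f<\deg k$. By symmetry $\deg k<\deg f$, a contradiction. The form of the standing wave follows from Theorem~\ref{t:stand}.
\end{proof}

\section{Summary and open questions}

The three-dimensional manifold of \cite{CF} is the first of an infinite sequence of symplectic invariant manifolds $\M_N$. The flow on all of them is given by the single formula \eqref{sol}, and the energy transfer is bounded uniformly in $N$. Each $\M_N$ is a union of copies $\M_1\circ B$ of the first. Up to their degenerations, these copies account for all finite-dimensional invariant complex manifolds of finite charge. In particular, the conformal flow has no counterpart of the hierarchy of complex manifolds of the Szeg\H o equation.

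Our arguments leave the following questions open.
\begin{itemize}
\item Must an individual rational solution be a standing wave or lie in some $\M_N$? Theorem~\ref{t:simple} covers simple and fixed poles, and Theorem~\ref{t:class} covers holomorphic families. Isolated solutions with moving multiple poles are not excluded.
\item Can the stationary states with $\omega\ne0$ be classified? Their equation in the exterior disk is of second order, so Lemma~\ref{l:ric} does not apply.
\item Is three also the largest dimension of an invariant complex manifold for the other systems of physical origin in the class of \cite{BBE}, such as the lowest Landau level equation?
\end{itemize}

\appendix

\section{Boundary values}

\emph{Proof of Lemma~\ref{l:bdry}.} The matrix $\Gamma_f\Gamma_k^*\Gamma_g$ has trace norm at most $\|f\|\|k\|\|g\|$. By its singular value decomposition and \eqref{contour}, $\{f,k,g\}'=\sum s_jx_jy_j$, with $x_j,y_j$ unit vectors in $\Hp^2$. Hence
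\[
\|\{f,k,g\}'\|_{\Hp^1}\le\|f\|\|k\|\|g\| .
\]

For functions holomorphic near the closed disk and $\zeta=e^{i\theta}$, we have
\[
f\,dk^*-dU_k=-i\rho\,d\theta,\qquad
\rho(\zeta)=\oint\Delta f(\zeta,w)\overline{\Delta k(\zeta,w)}\,\frac{|dw|}{2\pi}.
\]
Indeed, for $f=z^m$ and $k=z^n$, both sides equal $-i\min(m,n)\zeta^{m-n}d\theta$. The mean of $\rho$ is $\ip fk$, and the mean of $|\rho|$ is at most $\|f\|\|k\|$.

Apply these facts and \eqref{ext} to $f(rz)$ and $k(rz)$, and let $r\uparrow1$. The dilates of $f$ converge in $L^2$, while $dk^*$, $\rho$ and $d(Y_fk)$ converge in $L^1$. By H\"older's inequality, $dU_k$ converges in $L^{2/3}$, and then \eqref{ext} shows that $dW_k$ converges in $L^{1/2}$. Completeness of the Hardy spaces gives the assertions. If $f\in\A$, its dilates converge uniformly, and all the differentials converge in $L^1$. \qed

\medskip
\emph{The continuation used in Lemma~\ref{l:fin}.} Let $\phi$ be a vector of functions in $\A$ that satisfies on the circle
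\[
d\phi=\sum_jq_j(\phi)\,h_j(w)\,dw,\qquad w=1/z,
\]
with finitely many polynomial maps $q_j$ and $h_j\in\Hp^1$. Fix $|w_0|=1$ and let $G=\{|w|<1,\ |w-w_0|<\varepsilon\}$.

By Carleson's embedding theorem \cite{Du}, the integral of $|h|$ over any chord of the disk is at most $C\|h\|_{\Hp^1}$. Consider the operator $\psi\mapsto\int_{w_0}^w\psi h\,dw$, with the integral taken along a segment. It has three properties:
\begin{itemize}
\item it acts on the algebra of functions holomorphic in $G$ and continuous on $\overline G$;
\item its norm tends to zero with $\varepsilon$;
\item for $|w|=1$ it agrees with the integral along the arc.
\end{itemize}
All three are clear for polynomial $h$, and follow in general by approximation.

For small $\varepsilon$, Picard iteration therefore solves the system in this algebra with initial value $\phi(1/w_0)$. By uniqueness along the arc, the solution agrees there with $\phi$. By Morera's theorem it continues $\phi$ across the arc.

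\section{The symplectic form on $\M_N$}

Write $f\in\M_N$ as $F\circ B$ with $F\in\M_1$. We may replace $(F,B)$ by $(F\circ m^{-1},m\circ B)$, where $m=(z-w)/(1-\bar wz)$. This changes $\int|F'|^2d\theta$ into
\[
\int|F'(z)|^2\,\frac{|z-w|^2}{1-|w|^2}\,d\theta,
\]
which tends to infinity as $|w|\to1$. After moving a minimum point to $w=0$, we have on the circle
\[
|F'|^2=\sum_{k\in\mathbb Z}e_kz^k,\qquad e_0>0,\quad e_{\pm1}=0 .
\]

Write $B=e^{i\varphi}$ on the circle. The variations of $B$ among Blaschke products are $i\eta B$, with $\eta$ real and $\eta B$ holomorphic in the disk. By counting dimensions, such $\eta$ fill the $(2N+1)$-dimensional space
\[
\mathcal E=\{c+g+\bar g:\ c\in\mathbb R,\ g\in K_B\}.
\]
The variations $\eta=1,\Re B,\Im B$ come from automorphisms and can be absorbed in $F$. Let $\mathcal E_0$ be their orthogonal complement in $\mathcal E$ for the measure $d\varphi$. With $\Psi=BF'(B)$,
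\begin{equation}\label{split}
T_f\M_N=(T_F\M_1)\circ B+\{i\eta\Psi:\ \eta\in\mathcal E_0\}.
\end{equation}

For $\eta\in\mathcal E_0$ we have $\oint B^k\eta\,d\varphi=0$ for all integers $k$. This holds by definition for $|k|\le1$, and by Cauchy's theorem and conjugation for $|k|\ge2$. Since $\ip gh=\frac i{2\pi}\oint g\,d\bar h$, we get for $G\in T_F\M_1$
\[
\ip{i\eta\Psi}{G\circ B}=\frac i{2\pi}\oint\eta\,F'(B)\overline{G'(B)}\,d\varphi=0 .
\]
So the two summands in \eqref{split} are orthogonal. The first is a complex subspace, hence symplectic. On the second,
\[
\Im\ip{i\eta_1\Psi}{i\eta_2\Psi}
=\frac1{4\pi}\oint|F'(B)|^2(\eta_1d\eta_2-\eta_2d\eta_1)
=\frac{e_0}{2\pi}\oint\eta_1\,d\eta_2 .
\]
The terms with $|k|\ge2$ drop out because
\[
B^2(\eta_1d\eta_2-\eta_2d\eta_1)=(B\eta_1)\,d(B\eta_2)-(B\eta_2)\,d(B\eta_1)
\]
is holomorphic in the disk.

On $\mathcal E$ we have $\oint\eta_1d\eta_2=4\pi\Im\ip{g_1}{g_2}$, and the kernel of this form consists of the constants. For $\eta\in\mathcal E_0$ we have $\oint\eta\,dB=0$, so $\mathcal E_0$ is orthogonal to $1,\Re B,\Im B$ for this form as well. The form is therefore nondegenerate on $\mathcal E_0$, and $\M_N$ is symplectic.

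\end{document}
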